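\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\Step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2.}}

\begin{document}
\title[Stability of steady states]{Stability of steady states for supercritical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

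\begin{abstract}
We prove that the positive radial steady states of $\d_t^2u-\Delta u=|u|^p$ are nonlinearly asymptotically stable whenever $p$ is at least the Joseph--Lundgren exponent. The endpoint is included and the perturbations need not be symmetric. The range of $p$ is sharp. So is the weight in which we measure the perturbations, since any slower decay allows blow up in finite time. We also construct stable global solutions which move along the family of steady states according to a prescribed law. These include solutions that grow like a power of $t$ and solutions that accumulate at every member of the family.
\end{abstract}
\maketitle

\section{Introduction}
Consider the focusing wave equation
\begin{equation}\label{eq}
\Box u\equiv\d_t^2u-\Delta u=|u|^p,\qquad x\in\R^n,
\end{equation}
where $n>2$ and $p>\frac{n+2}{n-2}$. Its smooth, positive, radial steady states form the family
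\begin{equation*}
\phi_\la(x)=\la^{-m}\phi(x/\la),\qquad \la>0,\qquad m=\frac{2}{p-1},\qquad \phi(0)=1.
\end{equation*}
Their behavior changes at the exponent of Joseph and Lundgren \cite{JL}, which is $p_c=\infty$ for $n\le 10$ and
\begin{equation*}
p_c=1+\frac{4}{n-4-2\sqrt{n-1}}\qquad\text{for } n\ge 11.
\end{equation*}
Karageorgis and Strauss \cite{KS} proved that $\phi$ is unstable by blow up if $p<p_c$, and that the linearized operator $\mathscr L=-\Delta-p\phi^{p-1}$ is non-negative if $p\ge p_c$. They left open the question of nonlinear stability in the second case. For the heat equation it had been settled by Gui, Ni and Wang \cite{GNW} by comparison arguments, which are not available for \eqref{eq}.

Our goal is to answer this question for all $p\ge p_c$. The difficulty is that the energy is supercritical and $\mathscr L$ has no spectral gap. Moreover, the potential in $\mathscr L$ decays only like $|x|^{-2}$, with the critical Hardy coefficient when $p=p_c$.

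From now on, $n\ge11$ and $p\ge p_c$. We set
\begin{equation*}
\ell=\frac{n-2}{2},\quad L^{p-1}=m(n-2-m),\quad \nu=\sqrt{\ell^2-pL^{p-1}},\quad \gamma=\ell-\nu,\quad \al=\gamma-m.
\end{equation*}
Then $\nu\ge0$, with equality only if $p=p_c$. Also $\al>0$, because $\gamma(n-2-\gamma)=pL^{p-1}>m(n-2-m)$ and $m,\gamma\le\ell$. The natural weight for the problem is
\begin{equation}\label{Z}
Z=m\phi+x\cdot\nabla\phi\asymp
\begin{cases}\br{x}^{-\gamma}&\text{if }p>p_c,\\ \br{x}^{-\gamma}\log(2+|x|)&\text{if }p=p_c,\end{cases}
\end{equation}
where $\br x=(1+|x|^2)^{1/2}$. We write $Z_\la(x)=\la^{-m}Z(x/\la)=-\la\d_\la\phi_\la(x)$. A smooth perturbation $\psi=(\psi_0,\psi_1)$ of the initial data will be measured by the function
\begin{equation*}
[\psi](x)=\sum_{|\beta|\le N+1}\br x^{|\beta|}|\d_x^\beta\psi_0(x)|+\sum_{|\beta|\le N}\br x^{|\beta|+1}|\d_x^\beta\psi_1(x)|,\qquad N=5n.
\end{equation*}

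Our main result allows the scale $\la$ to vary. For $t\ge0$, let $\d=(\d_t,\nabla_x)$ and
\begin{equation*}
r=|x|,\qquad \rho=\sqrt{1+t^2+r^2},\qquad S=\frac{\rho}{\br{t-r}}\ge1,\qquad K=\frac{\rho^2}{2}\,\d_t+t\,x\cdot\nabla .
\end{equation*}
Given a smooth function $\la(t,x)>0$ that is radial in $x$, define
\begin{equation}\label{U}
U(t,x)=\phi_{\la(t,x)}(x),\qquad E=\frac{\Box U-U^p}{Z_\la},
\end{equation}
and consider the initial data
\begin{equation}\label{data}
u(0,x)=U(0,x)+\psi_0(x),\qquad \d_tu(0,x)=\d_tU(0,x)+\psi_1(x).
\end{equation}
We assume that there are constants $A\ge1$, $\e>0$ and positive $\mathcal C^1$ functions $\La,\eta$ on $[1,\infty)$, with $\La(1)=\eta(1)=1$, such that
\begin{itemize}
\item[(A1)] $A^{-1}\le\la/\La(\rho)\le A$ and $\La(\rho)\le1+\e\rho$, while $\theta=\rho\La'/\La$ and $\delta=-\rho\eta'/\eta$ satisfy
\begin{equation*}
\theta\le1,\qquad\delta\ge0,\qquad \nu+\tfrac12+\al\theta-\delta\ge 1/A;
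\end{equation*}
\item[(A2)] $t\,\d_t\log\la(t,0)\le1$, and $|\d^\beta K^j\log\la|\le A\rho^j\br{t-r}^{-|\beta|}$ for $1\le j+|\beta|\le N+1$;
\item[(A3)] for $j\le N$ and $|\beta|\le N$,
\begin{align*}
|K^jE|&\le\e\,\eta(\rho)\,\rho^{j-2}(\rho/r)^{1/2}S^{1-1/A}&&\text{when }t\ge0,\\
|\d^\beta E|&\le\e\,\eta(\rho)\,\rho^{-2-|\beta|}&&\text{when }t=0;
\end{align*}
\item[(A4)] $[\psi]\le\e\,\eta(\rho)Z_\la$ when $t=0$.
\end{itemize}
The reader may first think of the case $\la=\La=\eta=1$. Then $U=\phi$ and $E=0$, so only (A4) is a restriction.

In Section \ref{main} we show that, for small $\e$, these assumptions lead to a global solution with $|u-U|\le C\e\eta Z_\la$. Thus the solution obeys for all time the same pointwise bound as the data. The proof uses the conformal energy of Morawetz \cite{Mor}, the Penrose compactification as in Christodoulou \cite{Chr}, and commuting vector fields as in Klainerman \cite{Kla}. The key observation is that $r^2\phi^{p-1}$ increases with $r$. This makes the conformal energy decrease, and the resulting spacetime integral carries exactly the weight needed to absorb the nonlinearity. The good sign survives commutation with $K$. We then recover the sharp pointwise bound from the \emph{elliptic} maximum principle on each slice of conformal time. The remaining sections treat three situations.

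In Theorem \ref{stab} we take $U=\phi$. If $[\psi]\le\e Z$, then $|u-\phi|\le C\e Z$ at all times. If also $[\psi]=o(Z)$ at infinity, then $(u-\phi)/Z\to0$ uniformly, and faster decay of the data gives a rate. Together with \cite{KS}, this shows that $\phi$ is stable under small, smooth, localized perturbations \emph{if and only if} $p\ge p_c$.

In Theorem \ref{blow} we show that the weight $Z$ is optimal. No global solution exists if $\psi_1\ge0$ and $\liminf_{|x|\to\infty}\psi_0/Z>1/\al$, and the constant $1/\al$ cannot be lowered.

In Theorem \ref{move} we prescribe the scale as a function of time. We obtain solutions, stable under nonradial perturbations, with $\|u(t)\|_{L^\infty}\sim ct^{\,s}$ for any given
\begin{equation}\label{range}
-m<s<\frac m\al\min\Bigl(1,\nu+\frac12\Bigr).
\end{equation}
We also obtain solutions that return arbitrarily close to every $\phi_\la$ infinitely often. For the heat equation, such behavior was discovered by Pol\'a\v cik and Yanagida \cite{PY}.

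The closest earlier work on the wave equation is that of Collot \cite{Col}. For odd integers $p>p_c$ subject to a nonresonance condition, he constructs radial solutions which concentrate $\phi$ in finite time. To our knowledge, the nonlinear stability of $\phi$ was not known for any $n$ and $p$, even in the radial case. See Remarks \ref{re-h} and \ref{re-w} for further comparisons.

\section{The main stability result}\label{main}
We regard $\phi$ and $Z$ as functions of a radial variable $\xi>0$. Put $D=\xi\,d/d\xi$ and
\begin{equation}\label{prof}
\begin{gathered}
W=\xi^m\phi,\qquad z=\xi^\ell Z,\qquad \kappa=Dz/z,\qquad \zeta=Z/\phi,\\
q=\ell^2-pW^{p-1},\qquad \om=-Dq=p(p-1)W^{p-1}\zeta .
\end{gathered}
\end{equation}
The properties of these functions are collected in Lemma \ref{ODE} below. We shall constantly use that $\nu\le\kappa\le\ell$, $0<\zeta\le m$ and $0<\om\le Cq$, and that $\kappa$, $\zeta$ and $D\log\om$ are bounded together with all their $D$-derivatives.

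\begin{theorem}\label{thm}
For each $A\ge1$ there exist $\e_0,C>0$, depending only on $n,p,A$, with the following property. If (A1)-(A4) hold with $\e\le\e_0$, then \eqref{eq}, \eqref{data} has a smooth positive solution on $[0,\infty)\times\R^n$, and
\begin{equation}\label{goal}
|u-U|\le C\e\,\eta(\rho)\,Z_\la .
\end{equation}
\end{theorem}

\begin{proof}
Implicit constants depend only on $n,p,A$. Unless stated otherwise, the functions \eqref{prof} are evaluated at $\xi=r/\la(t,x)$, and $\eta$ at $\rho$.

\Step{1}{Conformal variables}
Let $\vartheta=x/r$ and define
\begin{equation*}
t\pm r=\tan\frac{T\pm R}{2},\qquad \si=\pi-T-R,\qquad\Omega=\cos T+\cos R.
\end{equation*}
The half-space $t\ge0$ becomes the region $T\ge0$, $\si>0$ of $\R\times\mathbb S^n$, where $(R,\vartheta)$ are polar coordinates on $\mathbb S^n$. We have
\begin{equation*}
t=\frac{\sin T}{\Omega},\qquad r=\frac{\sin R}{\Omega},\qquad\d_T=K,\qquad K\log r=-K\log\Omega=t.
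\end{equation*}
Moreover, $\br{t+r}^{-1}=\sin\frac\si2$ and $\br{t-r}^{-1}=\sin(R+\frac\si2)\asymp\si+\min(T,R)$, and $\Omega$ is twice the product of these two quantities. Hence
\begin{equation}\label{geom}
\rho\asymp\frac1\si,\qquad S\asymp\rho^2\Omega\asymp1+\frac{\sin T}{\si}\asymp1+\frac{\sin R}{\si},\qquad\frac r\rho\asymp\frac{\sin R}{\si+\sin R}.
\end{equation}
In particular, $r\asymp\rho$ when $R\ge\si$. Set
\begin{equation*}
w=u-U,\qquad y=\Omega^{-1/2}r^\ell w,\qquad Y=\Omega^{-1/2}r^\ell Z_\la=\Omega^{-1/2}\la^{\ell-m}z .
\end{equation*}
Since $\d_t^2-\d_r^2=\Omega^2(\d_T^2-\d_R^2)$ and $r^{(n-1)/2}w=\sqrt{\sin R}\,y$, a computation gives
\begin{equation}\label{P}
\Omega^{-5/2}r^\ell(\Box-pU^{p-1})w=Py\equiv\Bigl(\d_T^2-\d_R^2-\cot R\,\d_R+\frac14+\frac{q-\Delta_\vartheta}{\sin^2R}\Bigr)y.
\end{equation}
As long as $u>0$, Taylor's formula turns \eqref{eq} into
\begin{equation}\label{yeq}
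Py=\frac{\cN(T,R,y)}{\sin^2R}+F,
\end{equation}
where
\begin{equation*}
\cN=\frac{\om y^2}{Y}\int_0^1(1-\tau)\Bigl(1+\frac{\tau\zeta y}{Y}\Bigr)^{p-2}d\tau,\qquad F=-\Omega^{-2}YE.
\end{equation*}
Let $\chi=K\log\xi=t-K\log\la$, so that $Kq=-\om\chi$. By (A2) we have $|K^i\chi|\lesssim\rho^{i+1}$ for $i\le N$. Therefore
\begin{equation}\label{Kb}
\frac{|K^iq|+|K^i\om|}{\om}+|K^i\zeta|+\frac{|K^iY|}{Y}+\frac{|K^i\Omega|}{\Omega}\lesssim\rho^i,\qquad1\le i\le N+1.
\end{equation}
Assumption (A2) also gives $\chi(t,0)\ge(t^2-1)/(2t)\ge\br t/3$ for $t\ge2$, and $|\nabla_x\chi|\lesssim1$ for $r\le\rho/2$. Thus there is a constant $c_0\in(0,\frac12]$ such that
\begin{equation}\label{sign}
\chi\ge\rho/4\quad\text{on the set }\ \mathcal O=\{\rho\ge3,\ r\le c_0\rho\}.
\end{equation}

The size of the solution will be measured by
\begin{equation*}
\Psi(\si)=\eta(\varrho)\,\varrho^{1/2}\La(\varrho)^{\ell-m}z\bigl(\varrho/\La(\varrho)\bigr),\qquad\varrho=\pi/\si.
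\end{equation*}
Its logarithmic derivative with respect to $\log\varrho$ is $\frac12-\delta+(\ell-m)\theta+\kappa(1-\theta)$. Since $\kappa\ge\nu$, and since (A1) forces $\theta$ and $\delta$ to be bounded,
\begin{equation}\label{Psi}
\frac1A\le-\frac{\si\Psi'(\si)}{\Psi(\si)}\lesssim1,\qquad\Psi(\pi)=z(1).
\end{equation}
In particular, the sum of $\Psi(2^i\si)$ over all $i\ge0$ with $2^i\si\le\pi$ is $O(\Psi(\si))$. As $z$ is increasing and $\kappa$ is bounded, we also have
\begin{equation}\label{YPsi}
\sqrt{\sin R}\;\eta Y\lesssim(r/\rho)^{1/2}\,\Psi(\si),\qquad \sqrt{\sin R}\;\eta Y\asymp\Psi(\si)\ \text{ if }R\ge\si .
\end{equation}

\Step{2}{The continuity argument and the commuted equation}
We write $\Gamma^I=K^j\Theta$, where $\Theta$ is a product of rotation fields $x_a\d_b-x_b\d_a$. The total number of factors is denoted by $|I|$, and $j=j(I)$ always denotes the power of $K$. Put
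\begin{equation*}
y_I=\Gamma^Iy,\qquad|y|_k=\sum_{|I|\le k}\rho^{-j(I)}|y_I|,\qquad|y|_{-1}=0.
\end{equation*}
When $u$ is smooth, $y_I/Y$ is smooth even at $R=0$. In particular $y_I=O(R^\ell)$, and the axis contributes no boundary terms below.

Fix $0<\si_*<1$. For $0<T_*\le\pi-2\si_*$, consider the compact truncated cone
\begin{equation*}
\cD=\{0\le T\le T_*,\ T+R\le\pi-\si_*\}.
\end{equation*}
On this set, \eqref{eq} is a semilinear wave equation on $\R\times\mathbb S^n$ for $\Omega^{(1-n)/2}u$, and its nonlinearity is smooth where $u>0$. By the standard local theory, a smooth positive solution exists for small $T_*$, and it continues as long as $u$ and $1/u$ remain bounded. We assume that
\begin{equation}\label{boot}
|y|_{3n}\le\sqrt\e\;Y\quad\text{in }\cD,
\end{equation}
which implies $|w|\le m\sqrt\e\,U\le U/2$. We shall deduce that
\begin{equation}\label{better}
|y|_{3n}\lesssim\e\,\eta\,Y\quad\text{in }\cD,
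\end{equation}
uniformly in $T_*$ and $\si_*$. Step 3 shows that \eqref{better} holds at $T=0$. For small $\e$, it then follows by continuity that the solution exists and satisfies \eqref{better} with $T_*=\pi-2\si_*$. Letting $\si_*\to0$ proves the theorem.

Let $|I|=k\le N$ and $Q_k=|y|_{k-1}+\sqrt\e\,|y|_k$. We claim that
\begin{equation}\label{comm}
Py_I=\frac{Vy_I+H}{\sin^2R}+\Gamma^IF,
\end{equation}
where
\begin{equation}\label{VH}
|V|+\rho^{-1}|KV|\lesssim\sqrt\e\,\om,\qquad|H|+\rho^{-1}|KH-j\om\chi\,y_I|\lesssim\om\rho^jQ_k .
\end{equation}
Indeed, \eqref{Kb} and \eqref{boot} show that the partial derivatives of $\cN$ obey
\begin{equation}\label{Nb}
|\d_T^i\d_y^l\cN|\lesssim\om\rho^i\,Y^{1-l}\,|y/Y|^{\max(2-l,0)},\qquad i,l\le N+1.
\end{equation}
If $k=0$, we take $V=\cN/y$ and $H=0$. If $k\ge1$, we take $V=\d_y\cN$ and
\begin{equation*}
H=H_0-\sum_{i=1}^j\binom ji(K^iq)\,K^{j-i}\Theta y,\qquad H_0=\Gamma^I\bigl(\cN(T,R,y)\bigr)-Vy_I.
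\end{equation*}
The bound on $V$ is clear. By the chain rule, $H_0$ is a sum of terms
\begin{equation*}
(\d_T^i\d_y^l\cN)\,y_{I_1}\cdots y_{I_l},\qquad 1\le|I_a|<k,\quad i+\sum_a|I_a|=k,\quad i+\sum_aj(I_a)=j.
\end{equation*}
In each term of $H_0$ or $KH_0$, every factor has order at most $k$, and all but one have order at most $(N+1)/2\le3n$. Thus \eqref{boot} and \eqref{Nb} give $|H_0|+\rho^{-1}|KH_0|\lesssim\sqrt\e\,\om\rho^j|y|_k$. When $K$ is applied to $H-H_0$, the only term of order $k$ is $-j(Kq)y_I=j\om\chi y_I$. The other terms are controlled by \eqref{Kb}, and \eqref{VH} follows.

\Step{3}{The data and the source}
At $t=0$ we have $\br{t-r}=\rho\lesssim r+\la$. By (A2) and Lemma \ref{ODE},
\begin{equation*}
U^{p-1}\lesssim\rho^{-2},\qquad|\d^\beta U|\lesssim\rho^{-|\beta|}U,\qquad|\d^\beta Z_\la|\lesssim\rho^{-|\beta|}Z_\la
\end{equation*}
there. We use (A3), (A4) and the equation
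\begin{equation*}
\d_t^2w=\Delta w+U^p\bigl[(1+w/U)^p-1\bigr]-Z_\la E.
\end{equation*}
Induction on the number of time derivatives gives $|\d^\beta w|\lesssim\e\eta\rho^{-|\beta|}Z_\la$ at $t=0$ for $|\beta|\le N+1$. On this slice $\sin R\,\d_R=r\d_r$ and $\rho\sin R\le2$. Hence, for $|I|\le N$,
\begin{equation}\label{init}
|y_I|+|\nabla_\vartheta y_I|+\sin R\,\bigl(|\d_Ty_I|+|\d_Ry_I|\bigr)\lesssim\e\rho^j\eta Y\lesssim\e\rho^{j+1/2}(r/\rho)^\ell\,\Psi(\si)
\end{equation}
at $T=0$. In the last inequality we used \eqref{YPsi} for $r\ge1$, and $\la\asymp1$ for $r\le1$.

For $\si_*\le\si<\pi$, let $\cD_\si=\cD\cap\{T+R\le\pi-\si\}$ and $\Psi_j(\si)=\si^{-j-1/2}\Psi(\si)$. By a \emph{slice} of $\cD_\si$ we mean its intersection with $\{T=\text{const}\}$, with measure $dR\,d\vartheta$. Its \emph{side} is the null boundary $T+R=\pi-\si$, with measure $dT\,d\vartheta$. In $\cD_\si$ itself we use $dT\,dR\,d\vartheta$. Since $dR/\sin R=dr/r$ at $T=0$, \eqref{init} and \eqref{Psi} give
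\begin{equation}\label{E0}
\int_{\cD_\si\cap\{T=0\}}\Bigl[\sin R\,\bigl(|\d_Ty_I|^2+|\d_Ry_I|^2\bigr)+\frac{|\nabla_\vartheta y_I|^2+y_I^2}{\sin R}\Bigr]\lesssim\e^2\Psi_j(\si)^2.
\end{equation}

Next, (A3), \eqref{geom}, \eqref{Kb} and \eqref{YPsi} give the pointwise bound
\begin{equation*}
\sqrt{\sin R}\,|\Gamma^IF|\lesssim\e\,\si^{-j-2}\,\Psi(\si)\Bigl(1+\frac{\sin T}{\si}\Bigr)^{-1-1/A}.
\end{equation*}
For fixed $\si$, the integral of the last factor over $0\le T\le\pi$ is $O(\si)$. The shell $\si\le\pi-T-R\le2\si$ meets each slice in an $R$-interval of length at most $\si$. Summing over dyadic shells, we obtain
\begin{equation}\label{source}
\int_0^{T_*}\Bigl(\int_{\text{slice of }\cD_\si}\sin R\,|\Gamma^IF|^2\Bigr)^{1/2}dT\lesssim\e\,\Psi_j(\si).
\end{equation}

\Step{4}{The energy estimate}
For a function $f$ on $\cD_\si$, define
\begin{align*}
\cE_\si[f]={}&\sup_T\int_{\text{slice}}\Bigl[\sin R\,(f_T^2+f_R^2)+\frac{qf^2}{\sin R}\Bigr]\\
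&+\int_{\text{side}}\Bigl[\sin R\,(f_T-f_R)^2+\frac{qf^2}{\sin R}\Bigr]+\int_{\cD_\si}\frac{\rho\,\om f^2}{\sin R}.
\end{align*}
Let $a_k$ be the least constant such that $\cE_\si[y_I]\le a_k^2\Psi_j(\si)^2$ for all $|I|\le k$ and all $\si\in[\si_*,\pi)$, and let $a_{-1}=0$. These constants are finite. We are going to show that $a_N\lesssim\e$.

We first claim that, at every point of $\cD$ and for $|I|\le k$,
\begin{equation}\label{trace}
\sqrt{\sin R}\;\|y_I(T,R,\cdot)\|_{L^2(\mathbb S^{n-1})}\lesssim(a_k+\e)\,\si^{-j}\,\Psi(\si),\qquad\si=\pi-T-R.
\end{equation}
Let $d=\min(\si,T)$. Join $(T,R)$ to $(T-d,R+d)$ along the side of $\cD_\si$, and then to $(T-d,R)$ along a slice. Along this path $\sin R'\gtrsim\sin R$, because $\pi-R'\ge\si\ge R'-R\ge0$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\sqrt{\sin R}\;\|y_I(T,R,\cdot)-y_I(T-d,R,\cdot)\|_{L^2}\lesssim\si^{1/2}a_k\Psi_j(\si)=a_k\si^{-j}\Psi(\si).
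\end{equation*}
At the new point, either $\si$ has doubled or $T=0$. We iterate until $T=0$, sum by means of \eqref{Psi}, and use \eqref{init} at the last point. This proves \eqref{trace}.

Now let $f=y_I$ with $|I|=k$, and multiply \eqref{comm} by $f_T\sin R$. Up to a divergence on $\mathbb S^{n-1}$, we find
\begin{equation}\label{id}
\d_Te-\d_R(\sin R\,f_Tf_R)+\frac{fKH-\frac12f^2K(q-V)}{\sin R}=\sin R\,f_T\,\Gamma^IF,
\end{equation}
where
\begin{equation*}
e=\frac{\sin R}{2}\Bigl(f_T^2+f_R^2+\frac{f^2}4\Bigr)+\frac{|\nabla_\vartheta f|^2+(q-V)f^2-2Hf}{2\sin R}.
\end{equation*}
The flux through the side is $e-\sin R\,f_Tf_R$. It has the same form as $e$, with $(f_T-f_R)^2$ in place of $f_T^2+f_R^2$. Since $\om\lesssim q$, \eqref{VH} gives, for small $\e$,
\begin{equation*}
|Vf^2+2Hf|\le\tfrac12qf^2+Cq\rho^{2j}Q_k^2.
\end{equation*}
For the spacetime term, \eqref{VH} and \eqref{sign} give
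\begin{align*}
fKH-\tfrac12f^2K(q-V)&=\bigl(j+\tfrac12\bigr)\om\chi f^2+O\bigl(\om\rho^{j+1}Q_k|f|\bigr)\\
&\ge\tfrac1{16}\rho\,\om f^2-C\rho\,\om f^2\,\mathbf 1_{\mathcal O^c}-C\om\rho^{2j+1}Q_k^2 .
\end{align*}
To estimate the terms containing $Q_k$, we split $\cD_\si$ into dyadic shells, on each of which $\rho$ is comparable to a constant. The definition of $a_k$ and \eqref{Psi} then give
\begin{equation*}
\int_{\text{slice}}\frac{q\rho^{2j}Q_k^2}{\sin R}+\int_{\text{side}}\frac{q\rho^{2j}Q_k^2}{\sin R}+\int_{\cD_\si}\frac{\om\rho^{2j+1}Q_k^2}{\sin R}\lesssim(a_{k-1}^2+\e a_k^2)\Psi_j(\si)^2.
\end{equation*}
We integrate \eqref{id} and use \eqref{E0} and \eqref{source}. With $b_k^2=\e^2+a_{k-1}^2+\e a_k^2$, the result is
\begin{equation}\label{en}
\cE_\si[f]\lesssim b_k^2\,\Psi_j(\si)^2+\int_{\cD_\si\setminus\mathcal O}\frac{\rho\,\om f^2}{\sin R}.
\end{equation}
The same inequality holds, with the same $b_k$, if $\cD_\si$ is truncated at an earlier time.

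Let $B\ge3$ be a large constant and suppose $\e\le1/B$. We split the last integral into two parts. The part of $\cD$ where $\rho\le B$ lies in $\cD_{\si_1}$ with $\si_1=\max(\si_*,1/B)$. On $\cD_{\si_1}$ we have $\rho\,\om\lesssim Bq$, so Gronwall's inequality in $T$ applies to \eqref{en}. It gives $\cE_{\si_1}[f]\le C_Bb_k^2$. As $\Psi_j\gtrsim1$, this part contributes at most $C_Bb_k^2\Psi_j(\si)^2$.

In the remaining part, $\rho>B$ and $r>c_0\rho$. There $\xi\ge c_0B/(2A)$ by (A1), so $\om\le\om_B$ for a number $\om_B$ which tends to zero as $B\to\infty$. Also $\sin R\gtrsim\pi-T-R$ by \eqref{geom}. In view of \eqref{trace}, this part contributes at most a constant times
\begin{equation*}
\om_B(a_k+\e)^2\int_\si^\pi\tau^{-2j-1}\Psi(\tau)^2\int_{\sin R\gtrsim\tau}\frac{dR}{\sin^2R}\,d\tau\lesssim\om_B(a_k+\e)^2\,\Psi_j(\si)^2.
\end{equation*}
Altogether,
\begin{equation*}
a_k^2\le C_B(\e^2+a_{k-1}^2+\e a_k^2)+C\om_Ba_k^2,
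\end{equation*}
where $C$ does not depend on $B$. We choose first $B$ large and then $\e_0$ small. Induction on $k$ gives $a_N\lesssim\e$. By \eqref{trace} and the Sobolev inequality on $\mathbb S^{n-1}$,
\begin{equation}\label{crude}
\sqrt{\sin R}\;|y|_{4n}\lesssim\e\,\Psi(\si).
\end{equation}
Because of \eqref{YPsi}, this proves \eqref{better} in the region $R\ge\si$.

\Step{5}{The region near the axis}
Fix $T\le T_*$ and let $s=(\pi-T)/2$. On this slice, the region $R\le\si$ is the ball $R\le s$, which is contained in $\cD$. Put $X=1/(s\La(\pi/s))$ and $\eta_s=\eta(\pi/s)$. In the ball, \eqref{geom} and (A1) give
\begin{equation}\label{ball}
\rho\asymp s^{-1},\quad S\asymp1,\quad\Omega\asymp s^2,\quad r\asymp R/s^2,\quad\eta\asymp\eta_s,\quad\xi\asymp\tilde\xi\equiv XR/s.
\end{equation}
Thus $\om\asymp\om(\tilde\xi)$ and $Y(R)/Y(s)\asymp z(\tilde\xi)/z(X)$.

The expression $(\Box-pU^{p-1})Z_\la$ vanishes when $\la$ is constant. By the chain rule, it is therefore bounded by a constant times
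\begin{equation*}
\bigl(|\d^2\log\la|+|\d\log\la|^2+r^{-1}|\d_r\log\la|\bigr)Z_\la\lesssim\rho^{-2}Z_\la .
\end{equation*}
Here we used (A2) and the fact that $r^{-1}\d_r\log\la$ is an eigenvalue of $\nabla_x^2\log\la$. It follows from \eqref{P} and \eqref{Kb} that $|(P-\d_T^2)Y|\lesssim s^{-2}Y$. Next,
\begin{equation*}
(P-\d_T^2)(Yf)=Y\mathcal Lf+f\,(P-\d_T^2)Y,\qquad\mathcal Lf=-\frac{\d_R(Y^2\sin R\;\d_Rf)}{Y^2\sin R}-\frac{\Delta_\vartheta f}{\sin^2R}.
\end{equation*}
We apply this to the smooth function $f=s^jy_I/Y$, where $|I|=k\le4n-2$. Let $g_k(R)=\max_\vartheta|y|_k/Y$. Then \eqref{comm}, \eqref{VH} and (A3) yield
\begin{equation}\label{Lf}
R^2|\mathcal Lf|\lesssim h_k\equiv(R/s)^{3/2}(g_{k+2}+\e\eta_s)+\om(\tilde\xi)\,(g_{k-1}+\sqrt\e\,g_k).
\end{equation}

The operator $\mathcal L$ is a weighted Laplacian on a geodesic ball of $\mathbb S^n$, with the smooth positive weight $Y^2\sin^{2-n}R$. Hence it satisfies the maximum principle. We compare $\pm f$ with the radial solution of $\mathcal Lv=\max_\vartheta|\mathcal Lf|$ that vanishes at $R=s$, namely
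\begin{equation*}
v(R)=\int_R^s\frac{1}{Y(R')^2\sin R'}\int_0^{R'}\max_\vartheta|\mathcal Lf|\;Y(R'')^2\sin R''\,dR''\,dR'.
\end{equation*}
On the boundary, $|f|\lesssim\e\eta_s$ by \eqref{crude} and \eqref{YPsi}. Regard radial functions as functions of $\tilde\xi\in(0,X]$, and let $\cG$ and $M_i$ be as in Lemma \ref{Green} below. Since $h_k$ increases with $k$, we conclude that
\begin{equation}\label{gk}
g_k\lesssim\e\eta_s+\cG h_k,\qquad k\le4n-2.
\end{equation}

We now prove by induction on $i$ that
\begin{equation}\label{desc}
g_{4n-2i}\lesssim\e\eta_sM_i,\qquad0\le i\le\lfloor n/2\rfloor.
\end{equation}
For $i=0$, this holds because \eqref{crude} gives $g_{4n}\lesssim\e\eta_s(s/R)^{1/2}Y(s)/Y(R)$. Suppose that it holds for $i-1$. For $k\le4n-2i$, let $d_k=\sup g_k/M_i$, which is finite because $g_k$ is bounded and $M_i\ge1$. Then \eqref{Lf}, \eqref{gk} and Lemma \ref{Green} give
\begin{equation*}
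d_k\lesssim\e\eta_s+d_{k-1}+\sqrt\e\,d_k,\qquad d_{-1}=0.
\end{equation*}
For small $\e$, this implies $d_k\lesssim\e\eta_s$ and proves \eqref{desc}. When $i=\lfloor n/2\rfloor$, we have $M_i=1$ and $4n-2i\ge3n$. Thus \eqref{better} holds in the region $R\le\si$ as well.
\end{proof}

The next lemma is essentially known; compare \cite{GNW}. We derive it from the two facts
\begin{equation}\label{known}
0<W\le L,\qquad\lim_{\xi\to\infty}W(\xi)=L,
\end{equation}
which hold for $p\ge p_c$ and can be found in Section 5 of \cite{KS}.

\begin{lemma}\label{ODE}
The functions \eqref{prof} have the following properties.
\begin{itemize}
\item[(a)] Both $z$ and $Dz$ are positive and nondecreasing. Moreover, $\nu\le\kappa\le\ell$, $0<\zeta\le m$ and $0<\om\le Cq$.
\item[(b)] The functions $\kappa,\zeta,D\log\om$ and all their $D$-derivatives are bounded.
\item[(c)] As $\xi\to\infty$, the functions $\om$, $\zeta$ and $D^i(\kappa-\nu)$, $i\ge0$, tend to zero.
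\item[(d)] The integral $\int_0^\infty(\om/\kappa)\,d\xi/\xi$ is finite, and \eqref{Z} holds.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $\mathscr LZ=0$ reads $D^2z=qz$, and $\nu^2\le q\le\ell^2$ by \eqref{known}. Since $z$ and $Dz$ are positive near $\xi=0$, they remain positive and are nondecreasing. Since $\phi$ decreases, $0<\zeta\le m$. Direct differentiation gives
\begin{equation}\label{sys}
D\kappa=q-\kappa^2,\qquad D\zeta=\zeta(\kappa-\ell+m-\zeta),\qquad Dq=-(p-1)\zeta(\ell^2-q).
\end{equation}
We have $\kappa(0+)=\ell$. If $\kappa$ were outside $[\nu,\ell]$ at some point, the first equation would move it away from this interval as $\xi$ decreases, which is impossible. Thus $(\kappa,\zeta,q)$ is a bounded solution of a polynomial system. As $D\log\om=\kappa-\ell+m+(p-2)\zeta$, part (b) follows. Therefore
\begin{equation*}
\om(\xi)\le C\int_\xi^\infty\om(\xi')\,\frac{d\xi'}{\xi'}=C\bigl(q(\xi)-\nu^2\bigr).
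\end{equation*}
This completes (a), and it shows that $\om$ and $\zeta$ tend to zero. Since $q\to\nu^2$, the first equation in \eqref{sys} gives $\kappa\to\nu$. The solution of \eqref{sys} thus converges to an equilibrium, so all its derivatives tend to zero. This proves (c).

Now $D\log\om\to-\al$, so $\om$ and $q-\nu^2$ are $O(\xi^{-\al/2})$ at infinity. Also $D(1/\kappa)\le1$, while $\om=O(\xi^2)$ near zero. Hence the integral in (d) converges. Finally, $D^2z=qz$ has a basis of solutions asymptotic to $\xi^{\pm\nu}$ if $\nu>0$, and to $1$ and $\log\xi$ if $\nu=0$. Since $z$ is unbounded by (a), we obtain \eqref{Z}.
\end{proof}

\begin{lemma}\label{Green}
For $0<\xi\le X$ and integers $i\ge0$, let
\begin{equation*}
\cG h(\xi)=\int_\xi^X\frac1{z(a)^2}\int_0^ah(b)z(b)^2\,\frac{db}b\,\frac{da}a,\qquad M_i(\xi)=\sup_{\xi\le a\le X}\Bigl(\frac aX\Bigr)^{i-1/2}\frac{z(X)}{z(a)}.
\end{equation*}
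Then $M_i\ge1$, with equality if $i\ge(n-1)/2$. For $i\ge1$,
\begin{equation*}
\cG\bigl[(\xi/X)^{3/2}M_{i-1}+\om M_i\bigr]\le CM_i,
\end{equation*}
where $C$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
The first assertion follows from $\kappa\le\ell$. Clearly $M_i$ is nonincreasing. If $i\ge1$, then
\begin{equation*}
z(\xi)M_i(\xi)=z(X)\sup_{0<a\le X}(a/X)^{i-1/2}\min\bigl(1,z(\xi)/z(a)\bigr)
\end{equation*}
is nondecreasing. In the same way, $\xi^{1/2}zM_i$ is nondecreasing for every $i\ge0$. Consequently, for $a\ge\xi$,
\begin{equation*}
\frac1{z(a)^2}\int_0^a\Bigl(\frac bX\Bigr)^{3/2}M_{i-1}(b)z(b)^2\,\frac{db}b\le\Bigl(\frac aX\Bigr)^{3/2}M_{i-1}(a)\le\Bigl(\frac aX\Bigr)^{1/2}M_i(\xi).
\end{equation*}
The first term therefore contributes at most $2M_i$.

Since $Dz$ is nondecreasing, $\int_c^\infty z^{-2}\,da/a\le1/(z(c)Dz(c))$. We change the order of integration and take $c=\max(b,\xi)$. As $M_i(b)z(b)\le M_i(\xi)z(c)$ and $Dz(c)\ge Dz(b)$, we get
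\begin{equation*}
\cG[\om M_i](\xi)\le\int_0^X\frac{\om(b)M_i(b)z(b)^2}{z(c)\,Dz(c)}\,\frac{db}b\le M_i(\xi)\int_0^\infty\frac{\om(b)}{\kappa(b)}\,\frac{db}b.
\end{equation*}
The last integral is finite by Lemma \ref{ODE}.
\end{proof}

\section{Perturbations of a steady state}
In this section and the next, the initial data are
\begin{equation}\label{data2}
u(0,x)=\phi(x)+\psi_0(x),\qquad\d_tu(0,x)=\psi_1(x).
\end{equation}
The results carry over to every $\phi_\la$ by scaling.

\begin{theorem}\label{stab} {\bf (Nonlinear Stability)}
Let $n\ge11$, $p\ge p_c$ and $0\le\delta<\nu+\frac12$. There exist $\e_0,C>0$, depending only on $n,p,\delta$, such that the following holds for all smooth $\psi$ with
\begin{equation*}
[\psi]\le\e\br x^{-\delta}Z,\qquad\e\le\e_0.
\end{equation*}
\begin{itemize}
\item[(a)] The solution of \eqref{eq}, \eqref{data2} is global, smooth and positive, and
\begin{equation*}
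|u(t,x)-\phi(x)|\le C\e\,(1+|t|+|x|)^{-\delta}Z(x).
\end{equation*}
\item[(b)] If $\delta=0$ and $[\psi]=o(Z)$ as $|x|\to\infty$, then $\|(u(t)-\phi)/Z\|_{L^\infty}\to0$ as $t\to\pm\infty$.
\item[(c)] If $p>p_c$ and $\delta>\max(\nu,\frac12)$, then there are solutions $w_\pm$ of $\d_t^2w+\mathscr Lw=0$ in $\dot H^1\times L^2$ such that $\|\d(u-\phi-w_\pm)(t)\|_{L^2}\to0$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

\begin{rem}
Since $\gamma+\nu+\frac12=\frac{n-1}2$, the upper limit for $\delta$ corresponds to the decay rate of free waves along the light cone. The condition $[\psi]=o(Z)$ in (b) cannot be dropped, as one sees by taking $\psi=(\phi_\la-\phi,0)$ with $\la$ close to $1$.
\end{rem}

\begin{proof}
By time reversal, it suffices to consider $t\ge0$. Part (a) is Theorem \ref{thm} with $\la=\La=1$, $E=0$ and $\eta=\rho^{-\delta}$.

For (b), we use the following observation. Let $\delta_0>0$, and let $f:[1,\infty)\to[0,1]$ tend to zero. Then there is a $\mathcal C^1$ function $\eta$ with
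\begin{equation}\label{eta}
\eta\ge f,\qquad\eta(1)=1,\qquad0\le-\rho\eta'/\eta\le\delta_0,\qquad\lim_{\rho\to\infty}\eta(\rho)=0.
\end{equation}
Indeed, one lets $\eta$ decrease slowly from $2^{-i}$ to $2^{-i-1}$, starting at a point beyond which $f\le2^{-i-1}$. We take $\delta_0=\frac14$ and $f(\rho)=\max_{\br x=\rho}[\psi]/(\e Z)$, and we apply Theorem \ref{thm} with $A=4$.

For (c), note that $\gamma+\nu+1=n/2$. Since $\delta>\nu$, we have $\psi\in\dot H^1\times L^2$. By (a), the function $w=u-\phi$ satisfies
\begin{equation*}
|\d_t^2w+\mathscr Lw|\le C\phi^{p-2}w^2\le C\rho^{-2\delta}\br x^{-2-\gamma}\le C\br t^{-1-c}\br x^{-1-\gamma-2\delta+c}
\end{equation*}
for all small $c>0$. The right side belongs to $L^1_tL^2_x$. Since $\nu>0$, Hardy's inequality and \eqref{known} give $\br{\mathscr Lf,f}\asymp\|\nabla f\|_{L^2}^2$. The linearized flow is thus uniformly bounded on $\dot H^1\times L^2$, and (c) follows from Duhamel's formula.
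\end{proof}

\section{Perturbations with a large tail}
We next show that a large multiple of $Z$ near infinity destroys the solution. The proof is a version of Kaplan's method \cite{Kap}, as used in \cite{KS}. Since $\mathscr L$ has no negative eigenvalue, we replace the eigenfunction by a resolvent. Test functions of a similar form appear in \cite{YZ}, and the local bound \eqref{loc} below is the standard estimate of \cite{MP}.

\begin{theorem}\label{blow}
Let $n\ge11$ and $p\ge p_c$. Suppose that $\psi_0,\psi_1$ are bounded and continuous, with
\begin{equation}\label{tail}
\psi_1\ge0,\qquad\liminf_{|x|\to\infty}\frac{\psi_0(x)}{Z(x)}>\frac1\al .
\end{equation}
Then \eqref{eq}, \eqref{data2} has no distributional solution in $L^p_{\rm loc}([0,\infty)\times\R^n)$. The constant $1/\al$ cannot be replaced by a smaller one.
\end{theorem}

\begin{proof}
Since $DW=\xi^{m-\ell}z$, Lemma \ref{ODE} gives $D\log DW\to-\al$. Hence, for each fixed $\la>0$,
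\begin{equation}\label{lims}
\lim_{r\to\infty}\frac{Z_\la}{Z}=\la^\al,\qquad\lim_{r\to\infty}\frac{\phi_\la-\phi}{Z}=\frac{1-\la^\al}{\al}.
\end{equation}
The steady states $\phi_\la$ with small $\la$ thus prove the last assertion.

Suppose that a global solution $u$ exists. Let $0\le\Phi\le1$ be a translate of a fixed spacetime cutoff, and let $k\ge2p/(p-1)$ be an integer, so that $|\Box\Phi^k|\le C\Phi^{k/p}$. Testing \eqref{eq} with $\Phi^k$ and using Young's inequality, we get
\begin{equation}\label{loc}
\int_{t_0}^{t_0+1}\int_{|x-x_0|\le1}|u|^p\,dx\,dt\le C(n,p),\qquad t_0\ge1,\quad x_0\in\R^n.
\end{equation}
The same holds for $t_0=0$, with a constant that depends on the data but not on $x_0$.

Fix a smooth radial function $f\ge0$, supported in the unit ball, with $\int fZ=1$. Since $\mathscr L\ge0$, we may define $\chi_\tau=(\mathscr L+\tau^2)^{-1}f$ for $\tau>0$. Testing its equation with its negative part shows that $\chi_\tau\ge0$. Since the potential vanishes at infinity, $\chi_\tau$ and its derivatives decay exponentially. From $\mathscr LZ=0$ we obtain
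\begin{equation*}
\tau^2\int_{\R^n}\chi_\tau Z\,dx=1.
\end{equation*}
Any radial element of the kernel of $\mathscr L$ in $L^2$ is a multiple of $Z$, and $Z\notin L^2$. The spectral theorem therefore gives $\tau^2\chi_\tau\to0$ in $L^2$ as $\tau\to0$. So the probability measures $\tau^2\chi_\tau Z\,dx$ escape to infinity, and
\begin{equation}\label{esc}
\liminf_{|x|\to\infty}\frac{\psi_0}{Z}\le\liminf_{\tau\to0}\;\tau^2\int_{\R^n}\chi_\tau\psi_0\,dx.
\end{equation}

By convexity, $w=u-\phi$ satisfies $\d_t^2w+\mathscr Lw\ge0$. The local bounds above allow us to use $\tau e^{-\tau t}\chi_\tau(x)$ as a test function. This gives
\begin{equation*}
\int_{\R^n}\chi_\tau(\tau^2\psi_0+\tau\psi_1)\,dx\le\tau\int_0^\infty e^{-\tau t}\int_{\R^n}fw\,dx\,dt.
\end{equation*}
By \eqref{loc}, the upper limit of the right side as $\tau\to0$ is at most a constant $C_0$ which depends only on $n$ and $p$. Thus \eqref{esc} yields $\liminf_{|x|\to\infty}\psi_0/Z\le C_0$.

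This conclusion holds for every global solution with bounded continuous data and non-negative initial velocity. Applied to $\la^mu(\la t,\la x)$, it reads
\begin{equation*}
\liminf_{|x|\to\infty}\frac{\phi+\psi_0-\phi_\la}{Z_\la}\le C_0 .
\end{equation*}
By \eqref{lims}, we get $\liminf\psi_0/Z\le(1-\la^\al)/\al+C_0\la^\al$. Letting $\la\to0$ contradicts \eqref{tail}.
\end{proof}

\begin{rem}
Theorem \ref{stab} fails if $Z$ is replaced by any positive weight $\widetilde Z$ with $\widetilde Z/Z\to\infty$ at infinity. To see this, take a cutoff $\Phi\in\mathcal C_c^\infty(\R^n)$ equal to $1$ on the unit ball, and let
\begin{equation*}
\psi_0=\frac2\al\bigl(1-\Phi(x/R)\bigr)Z,\qquad\psi_1=0.
\end{equation*}
Then $\sup[\psi]/\widetilde Z\to0$ as $R\to\infty$, but \eqref{tail} holds for every $R$. Since $\phi/Z\to\infty$, the data $((1+\e)\phi,0)$ also lead to blow up for every $\e>0$.
\end{rem}

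\section{Solutions with a prescribed scale}
In this last section, we apply Theorem \ref{thm} with a nonconstant $\la$. Let $\La_0$ be a smooth, even, positive function on $\R$, equal to $1$ on $[-1,1]$, such that
\begin{equation}\label{law}
|\La_0^{(i)}(t)|\le C_i\br t^{-i}\La_0(t)\quad(i\ge1),\qquad-\frac b\al\le\frac{t\La_0'(t)}{\La_0(t)}\le1
\end{equation}
for some $0\le b<b_*\equiv\min(1,\nu+\frac12)$. For $0<\mu\le1$, the function $\La(t)=\La_0(\mu t)$ satisfies \eqref{law} with the same constants. Implicit constants below may depend on $n,p,\La_0$ and on the number of derivatives, but not on $\mu$.

For $r\gg\la$, the difference $Lr^{-m}-\phi_\la$ behaves roughly like $\la^\al r^{-\gamma}$. This suggests that $\la^\al$ should solve the radial wave equation in dimension $n-2\gamma=2\nu+2$. We therefore define $\la$ by Poisson's formula
\begin{equation}\label{la}
\la^\al=\cP[\La^\al],\qquad\cP f(t,r)=c_\nu\int_{-1}^1f(t+r\tau)\,(1-\tau^2)^{\nu-1/2}\,d\tau,
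\end{equation}
where $c_\nu$ is chosen so that $\cP1=1$. Then $\la$ is smooth and even in $r$, $\la(t,0)=\La(t)$, and $\la=1$ for $|t|+r\le1/\mu$.

\begin{lemma}\label{Poi}
Fix $a>0$ with $b+a<b_*$, and let $v=\log\la$. For $t\ge0$, we have $\la\asymp\La(\rho)$ and
\begin{gather}
v_{tt}-v_{rr}-\frac{2\nu+1}{r}v_r+\al(v_t^2-v_r^2)=0,\label{veq}\\
|K^{j+1}v|\lesssim\rho^{j+1},\qquad|\d^\beta K^jv|\lesssim\rho^jS^{-a}\br{t-r}^{-|\beta|}\qquad(j\ge0,\ |\beta|\ge1).\label{vb}
\end{gather}
\end{lemma}

\begin{proof}
An integration by parts in $\tau$ proves each of the identities
\begin{equation*}
\Bigl(\d_t^2-\d_r^2-\frac{2\nu+1}r\d_r\Bigr)\cP f=0,\qquad\bigl(K+(\nu+\tfrac12)t\bigr)\cP f=\cP[\mathsf kf],
\end{equation*}
where $\mathsf kf(s)=\frac12(1+s^2)f'(s)+(\nu+\frac12)sf(s)$. The first one gives \eqref{veq}. By the second, $K^j\la^\al$ is a sum of the functions $\cP[\mathsf k^l\La^\al]$, $l\le j$, multiplied by polynomials in $(t,x)$ of degree at most $j-l$.

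For $0\le b'<b_*$, the integral $\int_{-1}^1|\tau-\tau_0|^{-b'}(1-\tau^2)^{\nu-1/2}d\tau$ is bounded uniformly in $\tau_0\in\R$. Thus $\cP[\br s^{-b'}]\lesssim r^{-b'}$. The same quantity is at most $1$, and it is $O(\br t^{-b'})$ when $r\le t/2$. Hence
\begin{equation}\label{Pb}
\cP[\br s^{-b'}]\lesssim\rho^{-b'}.
\end{equation}

Fix a point $(t,r)$, and let $f$ be $\mathsf k^l\La^\al$ divided by the value of $\rho^{l+b}\La(\rho)^\al$ at that point. By \eqref{law}, $|f^{(i)}(s)|\lesssim\br s^{-b-i}$ for $|s|\le2\rho$. So $|\cP f|\lesssim\rho^{-b}$. We claim that each derivative of $\cP f$ of order $i\ge1$ in $(t,r)$ is bounded at our point by
\begin{equation}\label{claim}
C\rho^{-b}(d/\rho)^ad^{-i},\qquad d=\br{t-r}.
\end{equation}
If $r\le t+1$, then $\br s\gtrsim d$ on the range of integration. There $|f^{(i)}(s)|\lesssim d^{a-i}\br s^{-b-a}$, and \eqref{Pb} gives \eqref{claim}.

If $r>t+1$, we use a smooth cutoff to write $f=f_1+f_2$, with $f_1$ supported in $|s|\le(r-t)/2$ and $f_2$ in $|s|\ge(r-t)/4$. The preceding argument applies to $f_2$. Near our point,
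\begin{equation*}
\cP f_1=c_\nu r^{-2\nu}\int f_1(s)\bigl[(r-t+s)(r+t-s)\bigr]^{\nu-1/2}ds.
\end{equation*}
Here $r-t+s\asymp d$, $r+t-s\asymp r\asymp\rho$ and $\int|f_1|\lesssim d^{1-b}$. Differentiating the kernel gives the bound $d^{-b-i}(d/\rho)^{\nu+1/2}$, which implies \eqref{claim}.

We have shown that
\begin{equation*}
|K^j\la^\al|\lesssim\rho^j\La(\rho)^\al,\qquad|\d_{t,r}^\beta K^j\la^\al|\lesssim\rho^j\La(\rho)^\al S^{-a}d^{-|\beta|}\quad(|\beta|\ge1).
\end{equation*}
The range $\frac12\le\tau\le1$ in \eqref{la} gives $\la\gtrsim\La(\rho)$. The chain rule now yields \eqref{vb} for derivatives in $(t,r)$. The Cartesian version follows at once where $r\ge\rho/2$. Where $r\le\rho/2$, we have $d\asymp\rho$. There it follows by repeated use of the identity $r^{-1}g_r=\int_0^1g_{rr}(t,\tau r)\,d\tau$ for functions $g$ that are even in $r$.
\end{proof}

\begin{theorem}\label{move}
Let $n\ge11$ and $p\ge p_c$, and let $\La_0$ be as above. There exist $\e_0,C>0$, and for each $\e\in(0,\e_0]$ a number $\mu_0>0$, such that the following holds for $0<\mu\le\mu_0$. Define $\la$ by \eqref{la} and $U$ by \eqref{U}, and let $\psi$ be smooth with $[\psi]\le\e Z_\la$ at $t=0$.
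\begin{itemize}
\item[(a)] The solution of \eqref{eq}, \eqref{data} is smooth and positive for all $t\ge0$, and
\begin{equation*}
|u-U|\le C\e Z_\la,\qquad\|u(t)\|_{L^\infty}\asymp\La(t)^{-m}.
\end{equation*}
\item[(b)] If also $\La_0(t)=o(t)$ as $t\to\infty$ and $[\psi]=o(Z_\la)$ as $|x|\to\infty$, then
\begin{equation*}
\lim_{t\to\infty}\La(t)^m\,\|u(t)-\phi_{\La(t)}\|_{L^\infty}=0.
\end{equation*}
\end{itemize}
\end{theorem}

\begin{proof}
We have $\La(\rho)\le\max(1,\mu\rho)$. By Lemma \ref{Poi}, we can fix $A\ge1/a$, independent of $\mu$, such that (A1) and (A2) hold whenever $\mu\le\e$ and $0\le\delta\le1/A$. It remains to check (A3).

When $\la$ and $r$ are treated as independent variables,
\begin{equation*}
\la\d_\la\phi_\la=-Z_\la,\qquad\la\d_\la Z_\la=(\ell-m-\kappa)Z_\la,\qquad r\d_rZ_\la=(\kappa-\ell)Z_\la,
\end{equation*}
where $\kappa=\kappa(r/\la)$. The chain rule gives
\begin{equation*}
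-E=v_{tt}-v_{rr}-\frac{2\kappa+1}{r}v_r+(\ell-m-\kappa)(v_t^2-v_r^2).
\end{equation*}
Subtracting \eqref{veq} and writing $\d_\pm=\d_t\pm\d_r$, we arrive at
\begin{equation}\label{E}
E=(\kappa-\nu)\,G,\qquad G=\frac2rv_r+\d_+v\,\d_-v .
\end{equation}

If $r\le\rho/2$ or $t=0$, then $\br{t-r}\asymp\rho$, and \eqref{vb} gives $|\d^\beta G|\lesssim\rho^{-2-|\beta|}$. If $r\ge\rho/2$, we use the identities
\begin{equation*}
4K=\br{t+r}^2\d_++\br{t-r}^2\d_-,\qquad K\d_\pm=\d_\pm K-(t\pm r)\d_\pm .
\end{equation*}
By \eqref{vb}, $|\d_-K^jv|\lesssim\rho^{j-1}S^{1-a}$. The first identity then gives $|\d_+K^jv|\lesssim\rho^{j-1}$. By the second, the same bounds hold for $K^j\d_-v$ and $K^j\d_+v$. In all cases, therefore,
\begin{equation}\label{G}
|K^jG|\lesssim\rho^{j-2}S^{1-a}.
\end{equation}

The smallness comes from the factor $\kappa-\nu$. Let
\begin{equation*}
e(\xi)=\sup_{\xi'\ge\xi}\,\sum_{i\le N}|D^i(\kappa-\nu)(\xi')|,\qquad e_*(X)=\sup_{0<\tau\le1}\tau^{1/2}e(\tau X/A).
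\end{equation*}
By Lemma \ref{ODE}, both functions are bounded and decrease to zero. Taking $\tau=r/\rho$, we see that $e(r/\la)\le(\rho/r)^{1/2}e_*(\rho/\La(\rho))$. Hence \eqref{E} and \eqref{G} give
\begin{equation*}
|K^jE|\lesssim e_*\bigl(\rho/\La(\rho)\bigr)\,\rho^{j-2}(\rho/r)^{1/2}S^{1-a},\qquad j\le N.
\end{equation*}
On the support of $E$ we have $t+r\ge1/\mu$. At $t=0$, this forces $r\asymp\rho$, and so $|\d^\beta E|\lesssim e_*(\rho/\La(\rho))\rho^{-2-|\beta|}$ there for $|\beta|\le N$. Since $\rho/\La(\rho)$ is nondecreasing, it is at least $1/(2\mu)$ on the support of $E$. Thus (A3) holds with $\eta=1$ if $\mu$ is small enough, and Theorem \ref{thm} gives
\begin{equation*}
|u-U|\le C\e Z_\la\le Cm\e\,U.
\end{equation*}
Now $U(t,0)=\La(t)^{-m}$ and $U\le\min(\la^{-m},Lr^{-m})$. Since $\la\asymp\La(t)$ for $r\le\br t$ and $\La(t)\le\br t$, part (a) follows.

Under the hypotheses of (b), $e_*(\rho/\La(\rho))\to0$ as $\rho\to\infty$. Using \eqref{eta} with $\delta_0=1/A$, we can satisfy (A3) and (A4) with a function $\eta$ that tends to zero. Then $u/U\to1$ uniformly in $x$ as $t\to\infty$. Fix a small $\tau>0$. For $r\le\tau t$, \eqref{vb} gives $|\log(\la/\La(t))|\lesssim\tau$, so $|U-\phi_{\La(t)}|\lesssim\tau\La(t)^{-m}$. For $r\ge\tau t$, both $U$ and $\phi_{\La(t)}$ are at most $L(\tau t)^{-m}=o(\La(t)^{-m})$. Since $\tau$ is arbitrary, part (b) follows.
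\end{proof}

\begin{rem}
Given $s$ in the range \eqref{range}, we may take $\La_0$ to be a multiple of $t^{-s/m}$ for large $t$. Part (b) then gives $\|u(t)\|_{L^\infty}\sim ct^s$ with $c>0$. For $s>0$, these are smooth solutions that blow up in infinite time. We may also take
\begin{equation*}
\log\La_0(t)=c\,\sqrt{\log t}\;\sin(\log\log t)
\end{equation*}
for large $t$, with $c>0$ small. The resulting solutions are unbounded, and their limit sets in $L^\infty$ contain zero and every $\phi_\la$. We do not claim that the upper limit in \eqref{range} is optimal.
\end{rem}

\begin{rem}\label{re-h}
For the heat equation, stability in weighted norms of this kind is due to Gui, Ni and Wang \cite{GNW, GNW2}, who also relate blow up to the tail of the data. Unbounded and nonconvergent global solutions were found in \cite{PY}, and growth rates were determined by Fila, Winkler and Yanagida \cite{FWY}. These results suggested the form of ours. They require only pointwise bounds on the data, whereas we need derivative bounds to prevent focusing. We have made no effort to minimize $N$. Our method relies on conformal invariance, and it does not cover the damping term allowed in \cite{KS}.
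\end{rem}

\begin{rem}\label{re-w}
The solutions in Theorems \ref{stab} and \ref{move} are positive, so both theorems also hold for the nonlinearity $|u|^{p-1}u$ treated in \cite{Col}. Other stable, large, global solutions of supercritical wave equations have been obtained by Krieger and Schlag \cite{KrS} and, inside light cones, by Bonk and Donninger \cite{BD}. Those solutions are close to self-similar ones and decay in time. Blow up in infinite time along a family of steady states is known for energy-critical equations; see Donninger and Krieger \cite{DK} and Pillai \cite{Pil}. The idea of choosing a linear wave so as to produce a prescribed scale also appears in \cite{Pil}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BD} A. Bonk and R. Donninger, \emph{Future stability of large-data wave maps in energy-supercritical dimensions}, arXiv:2603.01924.
\bibitem{Chr} D. Christodoulou, \emph{Global solutions of nonlinear hyperbolic equations for small initial data}, Comm. Pure Appl. Math. 39 (1986), 267--282.
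\bibitem{Col} C. Collot, \emph{Type II blow up manifolds for the energy supercritical semilinear wave equation}, Mem. Amer. Math. Soc. 252 (2018); arXiv:1407.4525.
\bibitem{DK} R. Donninger and J. Krieger, \emph{Nonscattering solutions and blowup at infinity for the critical wave equation}, Math. Ann. 357 (2013), 89--163.
\bibitem{FWY} M. Fila, M. Winkler and E. Yanagida, \emph{Grow-up rate of solutions for a supercritical semilinear diffusion equation}, J. Differential Equations 205 (2004), 365--389.
\bibitem{GNW} C. Gui, W.-M. Ni and X. Wang, \emph{On the stability and instability of positive steady states of a semilinear heat equation in $\R^n$}, Comm. Pure Appl. Math. 45 (1992), 1153--1181.
\bibitem{GNW2} C. Gui, W.-M. Ni and X. Wang, \emph{Further study on a nonlinear heat equation}, J. Differential Equations 169 (2001), 588--613.
\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.
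\bibitem{Kap} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.
\bibitem{KS} P. Karageorgis and W. A. Strauss, \emph{Instability of steady states for nonlinear wave and heat equations}, J. Differential Equations 241 (2007), 184--205.
\bibitem{Kla} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985), 321--332.
\bibitem{KrS} J. Krieger and W. Schlag, \emph{Large global solutions for energy supercritical nonlinear wave equations on $\R^{3+1}$}, J. Anal. Math. 133 (2017), 91--131.
\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{Mor} C. S. Morawetz, \emph{The limiting amplitude principle}, Comm. Pure Appl. Math. 15 (1962), 349--361.
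\bibitem{Pil} M. Pillai, \emph{Infinite time blow-up solutions to the energy critical wave maps equation}, Mem. Amer. Math. Soc. 284 (2023).
\bibitem{PY} P. Pol\'a\v cik and E. Yanagida, \emph{On bounded and unbounded global solutions of a supercritical semilinear heat equation}, Math. Ann. 327 (2003), 745--771.
\bibitem{YZ} B. Yordanov and Q. S. Zhang, \emph{Finite-time blowup for wave equations with a potential}, SIAM J. Math. Anal. 36 (2005), 1426--1433.
\end{thebibliography}

\end{document}
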